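\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Global second-order $L^q$-regularity for the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stress $|\nabla u|^{p-2}\nabla u$ of solutions to the Dirichlet and Neumann problems for the $p$-Laplace equation belongs to $W^{1,q}(\Om)$ whenever the right-hand side belongs to $L^q(\Om)$. Every $q\in(1,\infty)$ is allowed if $p\ge2$, and every $q\in(1,2]$ if $1<p<2$. The boundary is assumed to be Reifenberg flat, with a multiscale curvature satisfying a trace inequality. It need not be locally a graph. For $p\ge 2$ we also characterize the $C^{1,\alpha}$ domains in which the Dirichlet estimate holds: they are the same as for the Laplacian. If $q>n$, the condition $\partial\Om\in W^{2-1/q,q}$ is necessary and sufficient for both boundary conditions.
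\end{abstract}

\section{Introduction}\label{sec1}

In a smooth bounded domain $\Om\subset\R^n$, solutions to the homogeneous Dirichlet and Neumann problems for the equation $-\Delta u=f$ satisfy $\|\nabla u\|_{W^{1,q}(\Om)}\le C\|f\|_{L^q(\Om)}$ for every $q\in(1,\infty)$ \cite{ADN}. The amount of smoothness actually needed was analysed by Maz'ya and Shaposhnikova \cite[Chapter 14]{MS}. Their condition asks that the gradients of the functions describing $\partial\Om$ have small norm as multipliers of the trace space $W^{1-1/q,q}$.

Cianchi and Maz'ya \cite{CM} found the nonlinear version of the case $q=2$. For a class of equations containing
\begin{equation}\label{eq}
-\dv(|\nabla u|^{p-2}\nabla u)=f ,
\end{equation}
they showed that the stress $|\nabla u|^{p-2}\nabla u$ is in $W^{1,2}$ when $f\in L^2$. Their result holds locally, in convex domains, and in Lipschitz domains whose curvatures are small in a borderline weak Lebesgue space. Systems, anisotropic operators and capacitary conditions on the curvatures were later treated in \cite{BCDM,ACCFM}. The question of a corresponding theory for $q\neq2$ is raised in \cite{CM}.

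The interior part of this question has recently been answered. After contributions including \cite{BDW,GM}, De Filippis, Kuusi and Mingione \cite{DKM1} obtained local estimates for every $p>1$ and $1<q<2+\sigma_0$, where $\sigma_0=\sigma_0(n,p)>0$. Large values of $q$ depend on the $C^{p'}$-regularity conjecture for $p>2$, which is now a theorem \cite{LO}. The degenerate range is the subject of the sequel \cite{DKM2}. The boundary argument of \cite{CM}, on the other hand, is a quadratic integral identity involving the second fundamental form. It is tied to $q=2$ and to twice weakly differentiable boundaries.

Here we develop the global theory. When $p\ge2$ it covers all $q\in(1,\infty)$ and both boundary conditions. The assumption on the domain is expressed through its distance from half-spaces at all scales. It admits boundaries without second derivatives, and even spiralling ones. Among domains of class $C^{1,\alpha}$, with $\alpha>0$ arbitrarily small, we obtain a condition which is necessary and sufficient for the Dirichlet problem. This condition does not involve $p$. Hence, in this class, the nonlinear estimate holds exactly where the linear one does.

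The proofs do not flatten the boundary. We extend the solution by a reflection which is close to an isometry at every point. The extended stress satisfies a differential inequality, in which its divergence is bounded by a small multiple of its full gradient plus a curvature term. An interior estimate for such inequalities then reduces the problem to a trace inequality for that term.

We do not determine the optimal range of $q$ when $1<p<2$. This range is bounded even for interior estimates; see \cite[Remark 1.7]{DKM1}. Nor do we settle the other problem recalled in \cite{CM}, on the existence of second weak derivatives of $p$-harmonic functions for all $p>2$.

\section{Main results}\label{results}

Throughout, $n\ge2$, $\A(\xi)=|\xi|^{p-2}\xi$ for $\xi\in\R^n$, and
$$V=\A(\nabla u)$$
is the stress of a function $u$. We write $(\nabla V)_{ij}=\partial_jV_i$. The exponents are subject to the condition
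\begin{equation}\label{pq}
p\ge2\ \hbox{ and }\ 1<q<\infty,\qquad\hbox{or}\qquad 1<p<2\ \hbox{ and }\ 1<q\le2 .
\end{equation}
We first state the interior estimate on which the global ones rely. Its case $\theta=0$ belongs to the local theory just recalled, and we claim no novelty for that case. The point here is that $\nabla V$ is not assumed to be in $L^q$ when $q>2$.

\begin{theorem}\label{local} {\bf [Local estimate]}
Assume \eqref{pq}. There exist positive constants $\theta$ and $C$, depending only on $n,p,q$, with the following property. If $u\in C^1(\overline{B_{2R}})$, $V\in W^{1,2}(B_{2R})$, $0\le F\in L^q(B_{2R})$, and
\begin{equation}\label{ineq}
|\dv V|\le\theta|\nabla V|+F\quad\hbox{a.e. in }B_{2R},
\end{equation}
then
\begin{equation}\label{local1}
\|\nabla V\|_{L^q(B_R)}\le C\big(\|F\|_{L^q(B_{2R})}+R^{\frac nq-n-1}\|V\|_{L^1(B_{2R})}\big).
\end{equation}
\end{theorem}

From now on $\Om$ is a bounded connected open set. We consider the problems
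\begin{equation}\label{D}
-\dv\A(\nabla u)=f\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\partial\Om,
\end{equation}
and
\begin{equation}\label{N}
-\dv\A(\nabla u)=f\ \hbox{ in }\Om,\qquad \frac{\partial u}{\partial\nu}=0\ \hbox{ on }\partial\Om .
\end{equation}
In \eqref{N} it is always understood that $\int_\Om f\,dx=0$. A weak solution is a function $u$ in $W^{1,p}_0(\Om)$, respectively in $W^{1,p}(\Om)$, such that $\int_\Om V\cdot\nabla\varphi\,dx=\int_\Om f\varphi\,dx$ for every $\varphi$ in the same space. Its gradient is unique.

We call problem \eqref{D}, or \eqref{N}, \emph{$q$-regular} if there is a constant $C$ such that, for every $f\in C_0^\infty(\Om)$, it has a weak solution with
\begin{equation}\label{main}
V\in W^{1,q}(\Om)\qquad\hbox{and}\qquad \|V\|_{W^{1,q}(\Om)}\le C\|f\|_{L^q(\Om)} .
\end{equation}
The estimate then extends to every $f\in L^q(\Om)$; see Remark \ref{remsol}.

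Let $d(x)={\rm dist}(x,\partial\Om)$. The domain $\Om$ is \emph{$(\delta,r_0)$-flat}, in the sense of Reifenberg, if for every $z\in\partial\Om$ and $0<r\le r_0$ there is a unit vector $e$ such that
\begin{equation}\label{flat}
B_r(z)\cap\{(x-z)\cdot e>\delta r\}\subset B_r(z)\cap\Om\subset\{(x-z)\cdot e>-\delta r\}.
\end{equation}
The role of the curvatures is played by the function $\kappa$ given by
\begin{equation}\label{kappa}
\kappa(x)=\frac{\beta(x,20d(x))}{d(x)},\qquad\hbox{where}\quad \beta(x,r)=r^{-n}\min_H|B_r(x)\cap(\Om\,\triangle\,H)| .
\end{equation}
The minimum is taken over all half-spaces $H$, and we set $\kappa=0$ on $\partial\Om$. The numbers $\beta$ are a variant of those used by Dorronsoro \cite{Do} and Jones \cite{Jo}. One always has $\kappa\le C/d$, and $\kappa$ is bounded if $\partial\Om\in C^{1,1}$.

\begin{theorem}\label{global} {\bf [Global estimate in flat domains]}
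Assume \eqref{pq}. There exists $\delta=\delta(n,p,q)>0$ with the following property. Suppose that $\Om$ is $(\delta,r_0)$-flat for some $r_0>0$ and that, for some constant $\Lambda$,
\begin{equation}\label{small}
\|\kappa\varphi\|_{L^q(\R^n)}\le\delta\|\nabla\varphi\|_{L^q(\R^n)}+\Lambda\|\varphi\|_{L^q(\R^n)}\quad\hbox{for every }\varphi\in C^\infty_0(\R^n).
\end{equation}
Then both problems \eqref{D} and \eqref{N} are $q$-regular.
\end{theorem}

If the normal is H\"older continuous, no smallness is needed and the condition becomes necessary.

\begin{theorem}\label{char} {\bf [Characterization in $C^{1,\alpha}$ domains]}
Let $p\ge2$, $1<q<\infty$, and $\partial\Om\in C^{1,\alpha}$ for some $\alpha\in(0,1)$. Problem \eqref{D} is $q$-regular if and only if, for some constant $\Lambda$,
\begin{equation}\label{finite}
\|\kappa\varphi\|_{L^q(\R^n)}\le\Lambda\|\varphi\|_{W^{1,q}(\R^n)}\quad\hbox{for every }\varphi\in C^\infty_0(\R^n).
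\end{equation}
In particular, it is $q$-regular if and only if the Dirichlet problem for the Laplacian is. Under condition \eqref{finite}, problem \eqref{N} is $q$-regular as well.
\end{theorem}

\begin{corollary}\label{cor} {\bf [The case $q>n$]}
Let $p$ and $\Om$ be as in Theorem \ref{char}, and let $n<q<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] problem \eqref{D} is $q$-regular;
\item[\rm(ii)] problem \eqref{N} is $q$-regular;
\item[\rm(iii)] $\partial\Om\in W^{2-1/q,q}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{remcap}
By Maz'ya's theorem on trace inequalities \cite{Ma}, condition \eqref{finite} means that the ratio $\int_E\kappa^q\,dx/{\rm cap}(E)$ is bounded over compact sets $E$, where ${\rm cap}$ is the capacity of $W^{1,q}(\R^n)$. Condition \eqref{small} holds if this ratio is small enough on sets of small diameter. For $q<n$, the Sobolev inequality in Lorentz spaces shows that \eqref{small} holds if $\kappa$ is the sum of a bounded function and of a function with small norm in $L^{n,\infty}$.
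\end{remark}

\begin{remark}\label{remCM}
For $n\ge3$, the boundary in \cite[Theorem 2.4]{CM} is locally the graph of a Lipschitz function $\phi$ with $\|\nabla^2\phi\|_{L^{n-1,\infty}}\le\tau$, for a small $\tau$. Poincar\'e's inequality gives $\kappa(x)\le C\min\{M(\nabla^2\phi)(x'),\tau/d(x)\}$ in the chart, where $M$ is the maximal operator. Hence $|\{\kappa>\lambda\}|\le C(\tau/\lambda)^n$ there. The domain is also flat if $\tau$ is small, since a Lipschitz function which is close to an affine one in the mean is close to it uniformly. Thus that hypothesis, with a suitable constant, yields \eqref{main} for every $q<n$ allowed by \eqref{pq}.
\end{remark}

\begin{remark}\label{remspiral}
Let $Q(t)$ be the rotation by the angle $t$ in the $(x_1,x_n)$-plane. Let $\Om$ be the image of the ball $B_1(e_n)$ under the map $x\mapsto Q(\tau\log|x|)x$, with $\tau>0$ small. Near the origin, $\partial\Om$ is not a graph in any coordinates. However, $\Om$ is $(C\tau,r_0)$-flat for some $r_0$, and $\kappa(x)\le C\tau/|x|+C$. By Hardy's inequality, Theorem \ref{global} applies if $q<n$ and $\tau$ is small enough.
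\end{remark}

\begin{remark}\label{remsol}
For $f\in L^q(\Om)$ a weak solution need not exist. As in \cite{CM}, one then takes $f_j\in C_0^\infty(\Om)$ converging to $f$ in $L^q(\Om)$. The stress $V$ of a generalized solution is the a.e.\ limit of the corresponding stresses $V_j$, along a subsequence. If the problem is $q$-regular, such a subsequence exists by Rellich's theorem, and \eqref{main} passes to every limit by lower semicontinuity. Since $-\dv V=f$, the norms $\|V\|_{W^{1,q}(\Om)}$ and $\|f\|_{L^q(\Om)}$ are in fact equivalent.

If $\Om$ is Lipschitz and $f\in L^s(\Om)$ for some $s>\max\{n,q\}$, one can let $f_j\to f$ in $L^s(\Om)$. The gradients then converge in $L^p(\Om)$ to that of the weak solution, which therefore satisfies \eqref{main}.
\end{remark}

\section{A differential inequality}\label{diff}

In this section we approximate a flat domain by smooth ones and reflect solutions across their boundaries. Let $\Om$ be $(\delta,r_0)$-flat. Set
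$$R=r_0/1000,\qquad U_t=\{d<t\},\qquad \Om^t=\Om\cup U_t .$$
Given $0<\ep<R/100$, define
\begin{equation}\label{hk}
h=\max\{d,\ep\},\qquad k(x)=\frac{\beta(x,20h(x))}{h(x)} .
\end{equation}
The function $k$ is bounded, and agrees with $\kappa$ outside $U_\ep$. By \eqref{flat},
\begin{equation}\label{hksmall}
hk\le C(n)\delta\quad\hbox{in }U_{20R}.
\end{equation}

\begin{lemma}\label{refl}
Let $\delta$ be small enough, depending on $n$. There exist a smooth open set $\Om_\ep$, with $\Om\setminus U_\ep\subset\Om_\ep\subset\subset\Om$, and a smooth map $\RR:U_{20R}\to\R^n$ with the following properties, where $G=U_{3R}\setminus\overline{\Om_\ep}$ and $C=C(n)$.
\begin{enumerate}
\item[\rm(i)] $\RR(x)=x$ and $\nabla\RR(x)=I-2\nu\otimes\nu$ for $x\in\partial\Om_\ep$, where $\nu$ is the unit normal.
\item[\rm(ii)] There are symmetric orthogonal matrices $S=S(x)$ such that $|\nabla\RR-S|\le Chk$. Moreover, $|\nabla^2\RR|\le Ck$.
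\item[\rm(iii)] $\RR(G)\subset\Om_\ep$, and $\int_Gg\circ\RR\,dx\le C\int_{\Om_\ep}g\,dx$ for every measurable $g\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use an elementary fact. Let $\ell,\ell'$ be affine functions with unit gradients, let $|\ell(x)|\le r/2$, and set $\tau=r^{-n}|B_r(x)\cap(\{\ell>0\}\triangle\{\ell'>0\})|$. If $\tau$ is small, depending on $n$, then
\begin{equation}\label{affine}
\sup_{B_r(x)}|\ell-\ell'|\le C\tau r .
\end{equation}
Indeed, by compactness $\{\ell'=0\}$ is the graph of a small affine function over $\{\ell=0\}$, and the orientations agree. The $L^1$ norm of this function on a disc of radius $r/2$ is at most $\tau r^n$, and all norms on affine functions are equivalent.

Choose a maximal family of points $x_j\in U_{20R}$ such that the balls $B_{h_j/100}(x_j)$ are disjoint, where $h_j=h(x_j)$. Since $h$ is $1$-Lipschitz, the balls $B_j=B_{h_j/20}(x_j)$ cover $U_{20R}$ and the doubled balls $2B_j$ have bounded overlap. Also, $h_i/h_j\in[\frac9{11},\frac{11}9]$ whenever $2B_i$ meets $2B_j$. Let $\{\eta_j\}$ be a partition of unity on $U_{20R}$, subordinate to $\{2B_j\}$, with $|\nabla^l\eta_j|\le Ch_j^{-l}$ for $l\le3$. Let $\{\ell_j>0\}$, with $|\nabla\ell_j|=1$, be a half-space attaining $\beta_j=\beta(x_j,10h_j)$.

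Denote by $\sigma$ the signed distance from $\partial\Om$, positive in $\Om$. Apply \eqref{flat} with $r=40h_j$ at a boundary point $z$ nearest to $x_j$. This shows that $\beta_j\le C\delta$, and that $|\sigma(y)-(y-z)\cdot e|\le C\delta h_j$ in $B_{10h_j}(x_j)$. By \eqref{affine},
\begin{equation}\label{r1}
|\ell_j-\sigma|\le C\delta h_j\quad\hbox{in }B_{10h_j}(x_j).
\end{equation}
If $x\in2B_i\cap2B_j$, then $B_{5h_j}(x_j)\subset B_{10h_i}(x_i)\subset B_{20h(x)}(x)$, and the same holds with $i$ and $j$ exchanged. Another application of \eqref{affine} gives
$$\sup_{B_{5h_j}(x_j)}|\ell_i-\ell_j|\le C(\beta_i+\beta_j)h_j\le Ck(x)h(x)^2 .$$
Define $\rho=\sum_j\eta_j\ell_j-\ep/2$. It follows that
\begin{equation}\label{r2}
|\nabla^l(\rho-\ell_j+\ep/2)|\le Ckh^{2-l}\quad\hbox{in }2B_j\cap U_{20R},\quad l=0,1,2,3 .
\end{equation}
In particular, by \eqref{hksmall} and \eqref{r1},
\begin{equation}\label{r3}
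|\rho-\sigma+\ep/2|\le C\delta h,\qquad\big||\nabla\rho|-1\big|\le C\delta .
\end{equation}
Hence $\rho>0$ where $\sigma\ge\ep$, and $\rho<0$ where $\sigma\le\ep/4$. We set
$$\Om_\ep=\{\rho>0\}\cup(\Om\setminus U_{20R}),\qquad \RR(x)=x-\frac{2\rho\nabla\rho}{|\nabla\rho|^2},\qquad S=I-\frac{2\nabla\rho\otimes\nabla\rho}{|\nabla\rho|^2}.$$
The inclusions for $\Om_\ep$ and property (i) are clear. Property (ii) follows from \eqref{r2} and \eqref{hksmall}, since $|\rho|\le2h$ and
$$|\nabla\RR-S|\le C|\rho||\nabla^2\rho|,\qquad|\nabla^2\RR|\le C\big(|\nabla^2\rho|+|\rho||\nabla^2\rho|^2+|\rho||\nabla^3\rho|\big).$$

To prove (iii), let $x\in G$, so that $\rho(x)<0$. By \eqref{r1}--\eqref{r3},
\begin{equation}\label{r4}
|\RR(x)-x|\le4h(x),\qquad|\sigma(\RR(x))+\sigma(x)-\ep|\le C\delta h(x).
\end{equation}
If $d(x)>2\ep$, then $\sigma(x)=-d(x)$, and \eqref{r4} gives $\sigma(\RR(x))\ge\ep+d(x)/2$. If $d(x)\le2\ep$, Taylor's formula and the bound $|\nabla^2\rho|\le C\delta/\ep$ give
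$$\rho(\RR(x))\ge-\rho(x)-C\delta\rho(x)^2/\ep>0 .$$
In both cases $\RR(x)\in\Om_\ep$ and $h(x)/2\le h(\RR(x))\le5h(x)$.

In $B_{h(x)/50}(x)$ the matrix $\nabla\RR$ is within $C\delta$ of a constant orthogonal matrix, by \eqref{r2}. Thus $\RR$ is injective there. The preimages in $G$ of a point $y$ therefore lie within distance $8h(y)$ of $y$, and are at least $h(y)/250$ apart. Their number is at most $C(n)$. Since $|\det\nabla\RR|\ge1/2$, the area formula completes the proof.
\end{proof}

Let $u$ be a weak solution to \eqref{D} or \eqref{N} in $\Om_\ep$, with $f\in C^\infty_0(\Om_\ep)$. Then $u\in C^1(\overline{\Om_\ep})$ by \cite{Li2}, and $V\in W^{1,2}(\Om_\ep)$ by \cite[Theorem 2.4]{CM}. Only these qualitative facts are used. On $\Om^{3R}=\overline{\Om_\ep}\cup G$ define
$$\tilde u=\begin{cases}u&\hbox{in }\overline{\Om_\ep},\\ \pm u\circ\RR&\hbox{in }G,\end{cases}\qquad
\tilde f=\begin{cases}|f|&\hbox{in }\overline{\Om_\ep},\\ |f|\circ\RR&\hbox{in }G,\end{cases}\qquad \tV=\A(\nabla\tilde u).$$
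The minus sign is taken for the Dirichlet problem, and the plus sign for the Neumann problem.

\begin{lemma}\label{diffineq}
Let $\delta$ be small enough, depending on $n$ and $p$. Then $\tilde u\in C^1(\Om^{3R})$, $\tV\in W^{1,2}(\Om^{3R})$, and
\begin{equation}\label{key}
|\dv\tV|\le\tilde f+C\chi_G\,k\big(h|\nabla\tV|+|\tV|\big)\quad\hbox{a.e. in }\Om^{3R},
\end{equation}
where $C=C(n,p)$. Moreover, for $s\ge1$,
\begin{equation}\label{ext}
\|\tilde f\|_{L^s(\Om^{3R})}\le C\|f\|_{L^s(\Om_\ep)},\qquad\|\tV\|_{L^s(\Om^{3R})}\le C\|V\|_{L^s(\Om_\ep)} .
\end{equation}
\end{lemma}

\begin{proof}
In $G$ we have $\nabla\tilde u=\pm T\,(\nabla u\circ\RR)$, where $T$ is the transpose of $\nabla\RR$. On $\partial\Om_\ep$, the vector $\nabla u$ is normal in the Dirichlet case and tangential in the Neumann case. Thus $\tilde u\in C^1$, by Lemma \ref{refl}(i). In $G$,
$$\tV=\pm\Phi(T,V\circ\RR),\qquad\hbox{where}\quad\Phi(T,\zeta)=\Big(\frac{|T\zeta|}{|\zeta|}\Big)^{p-2}T\zeta,\quad\Phi(T,0)=0 .$$
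For invertible $T$, the function $\Phi$ is homogeneous of degree one in $\zeta$ and smooth for $\zeta\ne0$. Also, $\Phi(S,\zeta)=S\zeta$ when $S$ is orthogonal. Hence, for $T$ close to $S$,
$$|\partial_\zeta\Phi-S|\le C|T-S|,\qquad|\partial_T\Phi|\le C|\zeta|,\qquad C^{-1}|\zeta|\le|\Phi|\le C|\zeta| .$$
By Lemma \ref{refl}(iii), inequalities \eqref{ext} hold and $\tV\in W^{1,2}(G)$. Since $\tV$ is continuous across $\partial\Om_\ep$, it belongs to $W^{1,2}(\Om^{3R})$.

Set $Y=(\nabla V)\circ\RR$. The chain rule and Lemma \ref{refl}(ii) yield
\begin{equation}\label{chain}
|\nabla\tV\mp SYS|\le Chk|Y|+Ck|\tV|
\end{equation}
a.e.\ in $G\cap\{\tV\ne0\}$. Almost everywhere in $G\cap\{\tV=0\}$ both $\nabla\tV$ and $Y$ vanish, so \eqref{chain} holds there too. By \eqref{hksmall} and \eqref{chain}, $|Y|\le2|\nabla\tV|+Ck|\tV|$. Finally, $\tr(SYS)=\tr Y=-f\circ\RR$, and \eqref{key} follows on taking traces in \eqref{chain}.
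\end{proof}

The weight $k$ inherits trace inequalities from $\kappa$, uniformly in $\ep$. In the next lemma all norms are taken over $\R^n$.

\begin{lemma}\label{transfer}
Let $\delta$ be as in Lemma \ref{refl}. Assume that $\|\kappa\varphi\|_q\le b\|\nabla\varphi\|_q+\Lambda\|\varphi\|_q$ for $\varphi\in C^\infty_0(\R^n)$. Then there is $C=C(n,q)$ such that
$$\|k\varphi\|_q\le C(b+\delta)\|\nabla\varphi\|_q+C\Lambda\|\varphi\|_q\quad\hbox{for }\varphi\in W^{1,q}(\R^n).$$
\end{lemma}

\begin{proof}
Since $k$ is bounded, we may assume that $\varphi\in C_0^\infty(\R^n)$. Only the integral over $U_\ep$ has to be estimated. Let $\{z_i\}$ be a maximal $\ep$-separated subset of $\partial\Om$, so that the sets $E_i=U_\ep\cap B_{2\ep}(z_i)$ cover $U_\ep$. By \eqref{flat}, the ball $B_{4\ep}(z_i)$ contains a ball $B_i'$ of radius $\ep/2$ in which $2\ep\le d\le4\ep$. If $x\in E_i$ and $y\in B_i'$, then $B_{20\ep}(x)\subset B_{20d(y)}(y)$. Therefore
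$$\sup_{E_i}k\le C\min\Big\{\inf_{B_i'}\kappa,\ \delta/\ep\Big\}.$$
Poincar\'e's inequality in $B_{4\ep}(z_i)$ now gives
$$\int_{E_i}k^q|\varphi|^q\,dx\le C\int_{B_i'}\kappa^q|\varphi|^q\,dx+C\delta^q\int_{B_{4\ep}(z_i)}|\nabla\varphi|^q\,dx .$$
These balls have bounded overlap, and the conclusion follows on summing in $i$.
\end{proof}

\section{Global estimates}\label{proofs}

In this section we use Theorem \ref{local}, whose proof in Section \ref{proofsloc} is independent of it. Constants denoted by $C$ depend only on $n,p,q$. Constants denoted by $C'$ may also depend on $\Om$. Any further dependence is shown by a subscript, and no constant depends on $\ep$ or $f$.

\begin{proof}[Proof of Theorem \ref{global}]
Fix $f\in C_0^\infty(\Om)$, and let $\ep$ be so small that ${\rm supp}f\subset\Om_\ep$. Fix also a smooth domain $\omega$ with $\Om\subset\subset\omega\subset\subset\Om^R$. Assumption \eqref{small} enters only in Step 3.

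\smallskip\noindent\emph{Step 1. Lower-order bounds.} By Lemma \ref{refl}, every $v\in W^{1,p}(\Om_\ep)$ extends, as $v\circ\RR$ in $G$, to a function in $W^{1,p}(\omega)$ whose gradient has norm at most $C\|\nabla v\|_{L^p(\Om_\ep)}$. In particular, $\Om_\ep$ is connected. Let $n'=\frac n{n-1}$. The Sobolev--Poincar\'e inequality in $\omega$ implies that
\begin{equation}\label{sob}
\|v\|_{L^{pn'}(\Om_\ep)}\le C'\|\nabla v\|_{L^p(\Om_\ep)}
\end{equation}
if $0$ is a median of $v$ in $\Om_\ep$. The same inequality holds for $v\in W^{1,p}_0(\Om_\ep)$.

Let $u=u_\ep$ solve \eqref{D} or \eqref{N} in $\Om_\ep$, with median $0$ in the latter case. By \eqref{sob}, its norm in $W^{1,p}(\Om_\ep)$ is bounded independently of $\ep$. We claim that
\begin{equation}\label{L1}
\|V\|_{L^1(\Om_\ep)}\le C'\|f\|_{L^1(\Om)} .
\end{equation}
The argument is that of \cite{BBGGPV}. By homogeneity we may assume that $\|f\|_{L^1}=1$. Testing the equation with the truncation of $u$ at height $t$ gives $\int_{\{|u|<t\}}|\nabla u|^p\,dx\le t$. Inequality \eqref{sob}, applied to this truncation, gives $|\{|u|\ge t\}|\le C't^{-(p-1)n'}$. Hence
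$$|\{|\nabla u|>\lambda\}|\le t\lambda^{-p}+C't^{-(p-1)n'} .$$
Choose $t=\lambda^\vartheta$ with $1/n'<\vartheta<1$. Both terms then decay as powers of $1/\lambda$ larger than $p-1$, and \eqref{L1} follows.

\smallskip\noindent\emph{Step 2. Reduction to the curvature term.} By \eqref{key} and \eqref{hksmall}, if $\delta$ is small then $\tV$ satisfies \eqref{ineq} in $\Om^{3R}$, with the bounded function $F=\tilde f+C\chi_Gk|\tV|$. Cover $\Om^R$ by balls of radius $R/2$, centered in $\Om^R$, whose doubles have overlap at most $C(n)$. Theorem \ref{local}, \eqref{ext} and \eqref{L1} show that
$$X=\|\nabla\tV\|_{L^q(\Om^R)}$$
is finite, and that
$$X\le C\|k\tV\|_{L^q(G)}+C'\|f\|_{L^q(\Om)} .$$
The embedding of $W^{1,q}(\omega)$ into $L^q(\omega)$ is compact. Together with \eqref{ext} and \eqref{L1}, this implies that, for every $\eta>0$,
\begin{equation}\label{ehr}
\|\tV\|_{L^q(\Om^{3R})}\le C\|\tV\|_{L^q(\omega)}\le\eta X+C'_\eta\|f\|_{L^q(\Om)} .
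\end{equation}
Let $0<t\le R/10$. Since $k\le C/t$ outside $U_t$, the corresponding part of the curvature term can be absorbed by means of \eqref{ehr}. We obtain
\begin{equation}\label{red}
X\le C\|k\tV\|_{L^q(U_t)}+C'_t\|f\|_{L^q(\Om)} .
\end{equation}

\smallskip\noindent\emph{Step 3. Absorption.} Take $t=R/10$ and $\zeta\in C_0^\infty(U_R)$, with $0\le\zeta\le1$ and $\zeta=1$ in $U_t$. Assumption \eqref{small} and Lemma \ref{transfer}, applied to $\zeta|\tV|$, give
$$\|k\tV\|_{L^q(U_t)}\le C\delta X+C'\|\tV\|_{L^q(\Om^R)} .$$
Choose $\delta$ small, depending only on $n,p,q$, and then choose $\eta$ small in \eqref{ehr}. From \eqref{red} we deduce that $X\le C'\|f\|_{L^q(\Om)}$. By \eqref{ehr} again,
\begin{equation}\label{unif}
\|\A(\nabla u_\ep)\|_{W^{1,q}(\Om_\ep)}\le C'\|f\|_{L^q(\Om)} .
\end{equation}

\smallskip\noindent\emph{Step 4. Passage to the limit.} Extend $u_\ep$ to $\Om$ by zero in the Dirichlet case, and as in Step 1 in the Neumann case. Along a sequence $\ep\to0$, these functions converge weakly to some $v$ in $W^{1,p}_0(\Om)$, respectively in $W^{1,p}(\Om)$. Every compact subset of $\Om$ is eventually contained in $\Om_\ep$. By \eqref{unif} and Rellich's theorem, we may assume that $\A(\nabla u_\ep)$ converges a.e.\ in $\Om$. Then $\nabla u_\ep\to\nabla v$ a.e., and $\chi_{\Om_\ep}\A(\nabla u_\ep)\rightharpoonup\A(\nabla v)$ in $L^{p'}(\Om)$.

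We can therefore pass to the limit in the weak formulation, with test functions in $C_0^\infty(\Om)$, respectively in $W^{1,p}(\Om)$. Thus $v$ is the weak solution in $\Om$, and \eqref{main} follows from \eqref{unif} by lower semicontinuity.
\end{proof}

The necessity in Theorem \ref{char} requires a bound for $\kappa$ in terms of a defining function.

\begin{lemma}\label{defining}
Let $\partial\Om\in C^1$. Assume that $\varrho\in C^1(\overline\Om)\cap W^{2,1}(\Om)$, and that $\varrho=0$ and $\nabla\varrho\ne0$ on $\partial\Om$. Then, whenever $d(x)$ is positive and small enough,
$$\kappa(x)\le C'_\varrho\,d(x)^{-n}\int_{\Om\cap B_{50d(x)}(x)}|\nabla^2\varrho|\,dy .$$
\end{lemma}

\begin{proof}
Let $r=d(x)$. Place the origin at a boundary point nearest to $x$, and let $e_n$ be the inner normal there. For small $r$, we have $\Om=\{y_n>\phi(y')\}$ in $B_{50r}(0)$, with $|\nabla\phi|\le1/10$. Let
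$$D=\{|y'|<21r,\ \phi(y')<y_n<\phi(y')+r\},$$
and let $\ell$ be the affine function such that $\varrho-\ell$ and its gradient have mean zero in $D$. Then $|\partial_n\ell|\ge\frac12\min_{\partial\Om}|\nabla\varrho|$ if $r$ is small. Since $\varrho$ vanishes on the graph of $\phi$, the trace and Poincar\'e inequalities in $D$ give
$$\int_{|y'|<21r}|\ell(y',\phi(y'))|\,dy'\le Cr\int_D|\nabla^2\varrho|\,dy .$$
Let $H$ be the half-space above $\{\ell=0\}$. The left-hand side, divided by $|\partial_n\ell|$, is at least $|B_{20r}(x)\cap(\Om\triangle H)|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
\emph{Step 1. Sufficiency of \eqref{finite} for both problems.} The domain is $(\delta,r_0)$-flat for any given $\delta$, provided that $r_0$ is small. Moreover, $hk\le C'h^\alpha$, and hence $k\le C'd^{\alpha-1}$. Steps 1, 2 and 4 of the previous proof remain valid. It is thus enough to estimate $\|k\tV\|_{L^q(U_t)}$ for $\ep<t\le R/10$.

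For $g\ge0$ set $J_tg(x)=\int_{B_t(x)}|x-y|^{1-n}g(y)\,dy$. We use the potential estimate of Kuusi and Mingione \cite{KM}: if $p\ge2$ and $v\in C^1$ solves $-\dv\A(\nabla v)=\mu\in L^1$ in a neighborhood of $\overline{B_t(x)}$, then
$$|\A(\nabla v(x))|\le CJ_t|\mu|(x)+Ct^{-n}\|\A(\nabla v)\|_{L^1(B_t(x))} .$$
Let $g=\chi_{\Om^R}|\nabla\tV|$. By \eqref{key}, \eqref{ext} and \eqref{L1},
\begin{equation}\label{pot}
|\tV|\le CJ_t\tilde f+C't^\alpha J_tg+C'J_t(d^{\alpha-1}|\tV|)+C'_t\|f\|_{L^1(\Om)}\quad\hbox{in }U_t .
\end{equation}
The pointwise Poincar\'e inequality gives $|\tV|\le CJ_tg+C'_t\|f\|_{L^1(\Om)}$ in $U_{2t}$. Every ball of radius $r\le R$ satisfies $\int_{B_r}d^{\alpha-1}dy\le C'r^{n-1+\alpha}$, so that $J_t(d^{\alpha-1})\le C't^\alpha$. Since
$$|x-y|^{1-n}|y-z|^{1-n}\le C|x-z|^{1-n}\big(|x-y|^{1-n}+|y-z|^{1-n}\big),$$
Fubini's theorem yields $J_t(d^{\alpha-1}J_tg)\le C't^\alpha J_{2t}g$. Inequality \eqref{pot} therefore implies that
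\begin{equation}\label{pot2}
|\tV|\le CJ_t\tilde f+C't^\alpha J_{2t}g+C'_t\|f\|_{L^1(\Om)}\quad\hbox{in }U_t .
\end{equation}

The operator $J_R$ is dominated by a multiple of the Bessel potential of order one, which maps $L^q(\R^n)$ into $W^{1,q}(\R^n)$. By \eqref{finite} and Lemma \ref{transfer}, the operator $kJ_R$ has norm at most $C'$ in $L^q(\R^n)$, and $\|k\|_{L^q(U_R)}\le C'$. Multiplying \eqref{pot2} by $k$, we find
$$\|k\tV\|_{L^q(U_t)}\le C't^\alpha X+C'_t\|f\|_{L^q(\Om)} .$$
For $t$ small, this inequality, \eqref{red} and \eqref{ehr} give \eqref{unif}.

\smallskip\noindent\emph{Step 2. A $p$-harmonic defining function.} We turn to the necessity, and assume that \eqref{D} is $q$-regular. Fix a small ball $B\subset\subset\Om$. Let $u_0$ be $p$-harmonic in $\Om\setminus\overline B$, equal to $1$ on $\partial B$ and to $0$ on $\partial\Om$. It is positive, and its gradient is H\"older continuous up to $\partial\Om$ by \cite{Li2}.

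Let $d_0$ be a regularized distance \cite{Li1}. Near $\partial\Om$, it is comparable to $d$, its gradient has length bounded above and below, and $|\nabla^2d_0|\le C'd^{\alpha-1}$. Therefore $d_0+d_0^{1+\alpha/2}$ is $p$-subharmonic near $\partial\Om$. By comparison, $\nabla u_0\ne0$ on $\partial\Om$.

Modify $u_0$ away from the boundary. This produces a positive function $\varrho\in C^\infty(\Om)\cap C^1(\overline\Om)$ and a collar $\Sigma=\Om\cap U_{r_1}$ such that
\begin{equation}\label{rho}
d/C'\le\varrho\le C'd,\quad d\,|\nabla^2\varrho|\le C'\ \hbox{ in }\Om;\qquad \varrho=u_0,\quad|\nabla\varrho|\ge1/C'\ \hbox{ in }\Sigma .
\end{equation}
The bound for $\nabla^2\varrho$ is the interior Schauder estimate in balls of radius $d/2$, where the equation for $u_0$ is uniformly elliptic.

\smallskip\noindent\emph{Step 3. A family of test solutions.} Fix a ball $B^*\supset\supset\Om$. Let $g\ge0$ be bounded, supported in $B^*$, and not a.e.\ zero. Define
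$$P(x,t)=\int_{\R^n}\frac{g(y)\,dy}{(t^2+|x-y|^2)^{\frac{n-1}2}},\qquad\psi(x)=P(x,\varrho(x)),\qquad\Gamma=|\nabla\psi|+d\,|\nabla^2\psi| .$$
The function $P$ is positive and harmonic in $\R^n\times(0,\infty)$. Hence $t|\nabla P|\le CP$, and so $d\,|\nabla\psi|\le C'\psi$. The first derivatives of $P$ are multiples of the Poisson integrals of $g$ and of its Riesz transforms $R_jg$ \cite[Chapter III]{St}. By \eqref{rho}, it follows that $\Gamma\le C'M(g+\sum_j|R_jg|)$. Thus $\psi+\Gamma\in L^s(\Om)$ for every $s<\infty$, and
\begin{equation}\label{Gamma}
\|\psi+\Gamma\|_{L^q(\Om)}\le C'\|g\|_{L^q(\R^n)} .
\end{equation}

The function $u=\varrho\,\psi^{1/(p-1)}$ is Lipschitz continuous and vanishes on $\partial\Om$. Its stress is
$$V=\psi\,\A(\nabla\varrho+b),\qquad\hbox{where}\quad b=\frac{\varrho\nabla\psi}{(p-1)\psi} .$$
We have $|b|\le C'$ and $\psi|\nabla b|+\psi|b||\nabla^2\varrho|\le C'\Gamma$. Since $p\ge2$, the derivative $\A'$ is locally bounded, and it is smooth away from the origin. Hence $|\A'(\nabla\varrho+b)-\A'(\nabla\varrho)|\le C'|b|$ in $\Sigma$. Differentiation gives
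\begin{equation}\label{test}
|\nabla V-\psi\A'(\nabla\varrho)\nabla^2\varrho|\le C'\Gamma\ \hbox{ in }\Sigma,\qquad|\nabla V|\le C'(\psi+\Gamma)\ \hbox{ in }\Om\setminus\Sigma .
\end{equation}
The matrix $\A'(\nabla\varrho)\nabla^2\varrho$ has trace zero in $\Sigma$. Therefore $f=-\dv V$ satisfies $|f|\le C'(\psi+\Gamma)$ in $\Om$. By Remark \ref{remsol}, estimate \eqref{main} applies to $u$. The matrix $\A'(\nabla\varrho)$ has a bounded inverse in $\Sigma$, so \eqref{Gamma} and \eqref{test} yield
\begin{equation}\label{weighted}
\|\psi\nabla^2\varrho\|_{L^q(\Sigma)}\le C'\|g\|_{L^q(\R^n)} .
\end{equation}
In particular $\varrho\in W^{2,q}(\Om)$, because $\inf_\Om\psi>0$.

\smallskip\noindent\emph{Step 4. Conclusion.} Let $d(x)$ be positive and small. For $y\in\Om\cap B_{50d(x)}(x)$, a comparison of the kernels shows that $P(x,d(x))\le C'\psi(y)$. By Lemma \ref{defining},
$$\kappa(x)P(x,d(x))\le C'M(\chi_\Sigma\psi|\nabla^2\varrho|)(x).$$
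Splitting the integral at $|x-y|=d(x)$ gives $P(x,0)\le CP(x,d(x))+Cd(x)Mg(x)$. Since $\kappa d\le C$, the maximal theorem and \eqref{weighted} show that
$$\|\kappa P(\cdot,0)\|_{L^q(U_{r_2})}\le C'\|g\|_{L^q(\R^n)}$$
for some $r_2>0$ independent of $g$. If $\varphi\in C_0^\infty(B^*)$ and $g=|\nabla\varphi|$, then $|\varphi|\le CP(\cdot,0)$. As $\kappa$ is bounded away from $\partial\Om$, inequality \eqref{finite} follows by means of a cutoff function.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume (iii). Extend a function $\phi$ which locally describes $\partial\Om$ to a function $\Phi\in W^{2,q}(\R^n)\subset C^1(\R^n)$. For large $L$, the map $(y',t)\mapsto(y',Lt+\Phi(y',t))$ is a $C^1$ diffeomorphism. The last component of its inverse is a local defining function of class $W^{2,q}$. A partition of unity gives a function $\varrho\in W^{2,q}(\Om)$ as in Lemma \ref{defining}. By that lemma and the maximal theorem, $\kappa\in L^q$ near $\partial\Om$. Since $W^{1,q}(\R^n)\subset L^\infty(\R^n)$, condition \eqref{finite} holds. Theorem \ref{char} gives (i) and (ii).

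Conversely, (iii) follows from the trace theorem once we know that $\nu$ is locally the restriction to $\partial\Om$ of a $W^{1,q}$ field. If (i) holds, the field $-\nabla\varrho/|\nabla\varrho|$ has this property, by \eqref{weighted}.

Assume (ii). Place the origin at a boundary point, with inner normal $e_n$, and set $D_r=\Om/r$. Fix $i<n$. Choose $v\in C_0^\infty(B_1)$, even in $y_n$, with $\nabla v(0)=e_i$. Choose also $\chi\in C_0^\infty(B_1\cap\{y_n>1/2\})$ with integral one. For small $r$, let $v_r$ solve the Neumann problem in $D_r$ with the bounded datum
$$-\dv\A(\nabla v)+\chi\int_{D_r}\dv\A(\nabla v)\,dy .$$
For every $\varphi\in W^{1,p}(D_r)$,
$$\int_{D_r}\big(\A(\nabla v_r)-\A(\nabla v)\big)\cdot\nabla\varphi\,dy=-\int_{\partial D_r\cap B_1}\A(\nabla v)\cdot\nu\,\Big(\varphi-\int\chi\varphi\,dy\Big)\,d\mathcal H^{n-1} .$$
As $r\to0$, the function $\A(\nabla v)\cdot\nu$ tends to zero uniformly on $\partial D_r$. By the trace and Poincar\'e inequalities, the right-hand side is $o(1)\|\nabla\varphi\|_{L^p(D_r)}$. The choice $\varphi=v_r-v$ gives $\|\nabla v_r-\nabla v\|_{L^p(D_r)}\to0$. The gradients $\nabla v_r$ are uniformly H\"older continuous in $\overline{D_r}\cap B_1$, by the local boundary estimates of \cite{Li2,An}. Hence $\nabla v_r(0)\to e_i$.

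Scaling back, we obtain $n-1$ solutions to \eqref{N}, with bounded data, whose stresses are linearly independent at the origin. These stresses are tangential on $\partial\Om$. They belong to $W^{1,q}(\Om)$, by (ii) and Remark \ref{remsol}. Up to its sign, their normalized vector product is the required extension of $\nu$.
\end{proof}

\section{Local estimates}\label{proofsloc}

It remains to prove Theorem \ref{local}. We rely on two known results.

The first is \cite[Theorem 1]{DKM1}. Let $p>1$ and $1<q\le2$. If $u$ is a solution obtained as a limit of approximations (SOLA) to $-\dv V=\mu\in L^q_{\rm loc}$ in a neighborhood of $\overline{B_{2r}}$, then
\begin{equation}\label{DKM}
\|\nabla V\|_{L^q(B_r)}\le C\|\mu\|_{L^q(B_{2r})}+Cr^{\frac nq-n-1}\|V\|_{L^1(B_{2r})} .
\end{equation}
A function $u$ as in Theorem \ref{local} is such a solution in every ball $B\subset\subset B_{2R}$, with $\mu=-\dv V$. Indeed, let $V_j$ be mollifications of $V$, and let $u_j\in u+W^{1,p}_0(B)$ solve $\dv\A(\nabla u_j)=\dv V_j$. Then $\dv V_j\to\dv V$ in $L^2(B)$. Also $V_j\to V$ uniformly in $B$, so that $u_j\to u$ in $W^{1,p}(B)$ by monotonicity.

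The second is the theorem of Lee and Oh \cite[Theorem 1.1]{LO}, whose proof is computer-assisted. We only need the following case. If $p>2$ and $u\in W^{1,p}(B_1)$ is $p$-harmonic, then
\begin{equation}\label{LO}
\|u\|_{C^{1,\frac1{p-1}}(B_{1/2})}\le C\|u\|_{L^p(B_1)} .
\end{equation}
For $p=2$ this is classical.

Below, $(g)_B$ denotes the mean of $g$ over $B$.

\begin{lemma}\label{lip}
Let $p\ge2$. There is $K_0=K_0(n,p)$ such that, if $u$ is $p$-harmonic in $B_4$, $V\in W^{1,2}(B_4)$ and $(|\nabla V|^2)_{B_4}\le1$, then $|\nabla V|\le K_0$ a.e.\ in $B_2$.
\end{lemma}

\begin{proof}
Let $c=(V)_{B_4}$ and $L=1+|c|$. Then $\|V-c\|_{L^2(B_4)}\le C$. Since $p'\le2$, we have $\|\nabla u\|_{L^p(B_4)}^{p-1}\le CL$. By \eqref{LO}, the norm of $\nabla u$ in $C^{0,1/(p-1)}(B_{7/2})$ is at most $CL^{1/(p-1)}$.

Let $x\in B_3$ with $V(x)\ne0$, and set $r=c_0|V(x)|/L$. If $c_0=c_0(n,p)$ is small, then $r\le1/2$ and $|\nabla u-\nabla u(x)|\le|\nabla u(x)|/2$ in $B_r(x)$. After rescaling this ball to $B_1$ and $|\nabla u(x)|$ to $1$, the equation is uniformly elliptic with uniformly H\"older continuous coefficients. Schauder's estimate gives $|\nabla^2u(x)|\le C|\nabla u(x)|/r$, whence $|\nabla V(x)|\le CL$. As $\nabla V=0$ a.e.\ in $\{V=0\}$, we conclude that $|\nabla V|\le CL$ a.e.\ in $B_3$.

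This suffices unless $|c|$ is large. In that case, interpolation gives
$$\sup_{B_3}|V-c|\le CL^{\frac n{n+2}}\le|c|/2 .$$
The derivatives of $u$ then solve $\dv(\mathbf a\nabla\partial_iu)=0$ in $B_3$, where $\mathbf a=|c|^{-\frac{p-2}{p-1}}\A'(\nabla u)$. This matrix is a smooth function of $V/|c|$. It is therefore uniformly elliptic and Lipschitz continuous, with constants depending only on $n$ and $p$. Hence $\sup_{B_2}|\nabla^2u|\le C\|\nabla^2u\|_{L^2(B_3)}$. The lemma follows, since $|\nabla V|$ is comparable to $|c|^{\frac{p-2}{p-1}}|\nabla^2u|$ in $B_3$.
\end{proof}

In the next lemma, the divergence identity underlying the $L^2$ theory \cite{CM,GM} serves to turn weak convergence into strong convergence.

\begin{lemma}\label{approx}
Let $p\ge2$. There is $K=K(n,p)\ge1$ with the following property. For every $\eta>0$ there exists $\gamma>0$ such that, if $u\in C^1(B_4)$, $V\in W^{1,2}(B_4)$, $(|\nabla V|^2)_{B_4}\le1$ and $(|\dv V|^2)_{B_4}\le\gamma$, then
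$$\int_{B_2}(|\nabla V|-K)_+^2\,dx\le\eta .$$
\end{lemma}

\begin{proof}
Let $V_j$ be stresses as in the statement, with $\dv V_j\to0$ in $L^2(B_4)$. It suffices to show that a subsequence of $\{\nabla V_j\}$ converges in $L^2(B_2)$ to a function bounded by a constant $K(n,p)$.

Let $c_j=(V_j)_{B_4}$ and $W_j=V_j-c_j$. We may assume that $W_j\to W$ weakly in $W^{1,2}(B_4)$, strongly in $L^2(B_4)$ and a.e. Then $\dv W=0$. For $\zeta\ne0$ put $a(\zeta)=I+(p-2)\zeta\otimes\zeta/|\zeta|^2$, and put $a(0)=I$. Define
$$a_j=a(V_j),\qquad N_j=a_j^{-1/2}(\nabla V_j)\,a_j^{1/2} .$$
In the open set $\{V_j\ne0\}$ we have $u_j\in W^{2,2}_{\rm loc}$ and $\nabla V_j=|\nabla u_j|^{p-2}a_j\nabla^2u_j$. Elsewhere $\nabla V_j=0$ a.e. Hence $N_j$ is symmetric, and $|N_j|^2=\tr\big((\nabla W_j)^2\big)$.

After passing to a further subsequence, one of two cases occurs.
\begin{enumerate}
\item[(a)] $c_j\to c\in\R^n$. We set $V=W+c$, $E=\{V\ne0\}$ and $a_\infty=a(V)$.
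\item[(b)] $|c_j|\to\infty$ and $c_j/|c_j|\to e$. We set $E=B_4$ and $a_\infty=a(e)$.
\end{enumerate}
In both cases $a_j\to a_\infty$ a.e.\ in $E$, and $\nabla W=0$ a.e.\ outside $E$. Therefore $\chi_EN_j$ converges weakly in $L^2$ to $N=a_\infty^{-1/2}(\nabla W)a_\infty^{1/2}$. This matrix is symmetric and vanishes outside $E$.

For $0\le\varphi\in C_0^\infty(B_4)$, integration by parts gives
$$\int\varphi\Big(\tr\big((\nabla W_j)^2\big)-(\dv W_j)^2\Big)dx=-\int\nabla\varphi\cdot\big((\nabla W_j)W_j-W_j\dv W_j\big)\,dx .$$
The same identity holds for $W$, and the right-hand sides converge. Hence $\int\varphi|N_j|^2dx\to\int\varphi|N|^2dx$. Since also $\int\varphi\tr(N_jN)\,dx\to\int\varphi|N|^2dx$, we deduce that $N_j\to N$ in $L^2(B_2)$. Consequently $\nabla V_j\to\nabla W$ in $L^2(B_2)$.

In case (a), $\nabla u_j=\A^{-1}(V_j)\to\A^{-1}(V)$ in $L^p(B_4)$. Thus $V$ is the stress of a $p$-harmonic function, and Lemma \ref{lip} bounds $\nabla W$ in $B_2$. In case (b), the symmetry of $N$ means that $W=a(e)\nabla v$ for some function $v$. This function solves the constant-coefficient equation $\dv(a(e)\nabla v)=0$, and the bound for $\nabla W$ is classical.
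\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By scaling, we may assume that $R=1$.

\smallskip\noindent\emph{Step 1. The case $q\le2$.} Let
$$\Theta=\sup\big\{r^{n+1-\frac nq}\|\nabla V\|_{L^q(B_r(y))}:\ B_{2r}(y)\subset B_2\big\}.$$
This number is finite, because $V\in W^{1,2}(B_2)$. Cover a ball $B_r(y)$ as above by at most $C(n)$ balls $B_{r/8}(y_i)$ with $y_i\in B_r(y)$. Then $B_{r/2}(y_i)\subset B_2$. By \eqref{DKM} and \eqref{ineq},
$$\|\nabla V\|_{L^q(B_{r/8}(y_i))}\le C\theta\|\nabla V\|_{L^q(B_{r/4}(y_i))}+C\|F\|_{L^q(B_2)}+Cr^{\frac nq-n-1}\|V\|_{L^1(B_2)} .$$
Summing in $i$ gives $\Theta\le C\theta\Theta+C\|F\|_{L^q(B_2)}+C\|V\|_{L^1(B_2)}$. This implies \eqref{local1} if $\theta$ is small.

\smallskip\noindent\emph{Step 2. A level set inequality for $q>2$.} Now $p\ge2$. We follow the approximation scheme of Caffarelli and Peral \cite{CP}, in the exit time form of Acerbi and Mingione \cite{AM}. Given $\eta>0$, let $\gamma$ be as in Lemma \ref{approx}. Take $\theta$ so small that $2\theta^2\le\gamma$ and that Step 1 applies with exponent $2$. Set
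$$g=|\nabla V|^2,\qquad H=g+\theta^{-2}F^2,\qquad H_0=\int_{B_{3/2}}H\,dx .$$
Then $|\dv V|^2\le\gamma H$. Let $1\le r_1<r_2\le3/2$, and let $\lambda_1=H_0/|B_{(r_2-r_1)/10}|$.

Fix $\lambda>\lambda_1$. For a.e.\ $x\in B_{r_1}$ with $g(x)>\lambda$, there is a largest radius $r_x<(r_2-r_1)/10$ such that $(H)_{B_{r_x}(x)}=\lambda$. Then $(H)_{B_{10r_x}(x)}\le\lambda$. By Vitali's lemma, we can select disjoint balls $B^i$ from this family such that the balls $5B^i$ cover almost all of $B_{r_1}\cap\{g>\lambda\}$.

The class of stresses is invariant under translations, dilations and multiplication by positive constants. Lemma \ref{approx} therefore applies to $V/\sqrt\lambda$ in $10B^i$, after rescaling. It gives
$$\int_{5B^i\cap\{g>4K^2\lambda\}}g\,dx\le4\int_{5B^i}\big(|\nabla V|-K\sqrt\lambda\big)_+^2\,dx\le C\eta\lambda|B^i| .$$
Since $(H)_{B^i}=\lambda$, we have $\lambda|B^i|\le2\int_{B^i\cap\{H>\lambda/2\}}H\,dx$. Summing in $i$ yields
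\begin{equation}\label{level}
\int_{B_{r_1}\cap\{g>4K^2\lambda\}}g\,dx\le C\eta\int_{B_{r_2}\cap\{H>\lambda/2\}}H\,dx\qquad\hbox{for }\lambda>\lambda_1 .
\end{equation}

\smallskip\noindent\emph{Step 3. Integration.} Let $s=q/2>1$ and $T>0$. The function
$$\Psi(r)=\int_{B_r}g\min\{g,T\}^{s-1}\,dx$$
is bounded for $r\le3/2$. Multiply \eqref{level} by $\lambda^{s-2}$ and integrate over $(\lambda_1,T)$. Fubini's theorem gives
$$\Psi(r_1)\le C\eta\,\Psi(r_2)+C\eta\,\theta^{-q}\int_{B_2}F^q\,dx+C(r_2-r_1)^{-n(s-1)}H_0^s ,$$
with $C$ independent of $\eta$ and $T$. If $T\le\lambda_1$, this inequality holds because of the last term alone.

Now fix $\eta$ so that $C\eta\le1/2$. This determines $\theta$ in terms of $n,p,q$. The iteration lemma \cite[Chapter V, Lemma 3.1]{Gi}, followed by the limit $T\to\infty$, gives
$$\int_{B_1}|\nabla V|^q\,dx\le C\int_{B_2}F^q\,dx+CH_0^{q/2} .$$
By Step 1 with exponent $2$ and a covering of $B_{3/2}$, we have $H_0^{1/2}\le C\|F\|_{L^q(B_2)}+C\|V\|_{L^1(B_2)}$. Inequality \eqref{local1} follows.
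\end{proof}

\end{document}
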